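# Uniqueness and sharp error estimates for stationary compressible Navier–Stokes flows in the Reynolds limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary compressible Navier–Stokes system in a film of thickness $\varepsilon$ driven by a sliding wall. For a hard sphere pressure, Ciuperca, Feireisl, Jai and Petrov proved that a subsequence of weak solutions converges to a solution of the Reynolds equation. We show that, for smooth data and small $\varepsilon$, the weak solution is unique and classical, and has a complete asymptotic expansion. The density and the horizontal velocity differ from their limits by $O(\varepsilon^2)$ uniformly, and this order is optimal. The same holds for $p=\varrho^\gamma$ with any $\gamma>1$; if $\gamma\le2$, uniqueness requires an integrability condition at the moving wall. For the isothermal gas we obtain existence and the expansion, with uniqueness among densities bounded by $\varepsilon^{-1/2}$.

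**Key words.** compressible fluids, thin films, Reynolds equation, weak–strong uniqueness, asymptotic expansion

**AMS Subject Classification.** 35Q30, 35A02, 76D08, 76N10

## 1 Introduction

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ and $Q_\varepsilon=\{(x,x_3):x\in\mathbb T^2,\ 0<x_3<\varepsilon h(x)\}$. In the lubrication regime, the density $\varrho_\varepsilon$ and the velocity $u_\varepsilon=(v_\varepsilon,V_\varepsilon)\in\mathbb R^2\times\mathbb R$ of a barotropic fluid satisfy

$$\operatorname{div}(\varrho_\varepsilon u_\varepsilon)=0,\qquad \operatorname{div}(\varrho_\varepsilon u_\varepsilon\otimes u_\varepsilon)+\varepsilon^{-2}\nabla p(\varrho_\varepsilon)=\operatorname{div}\mathbb S(\nabla u_\varepsilon),\tag{1.1}$$

where $\mathbb S(\nabla u)=\mu(\nabla u+\nabla u^{\mathsf T})+\lambda\operatorname{div}u\,\mathbb I$. The lower wall slides with a constant horizontal velocity $s$, and the mass is prescribed:

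$$u_\varepsilon|_{x_3=0}=s,\qquad u_\varepsilon|_{x_3=\varepsilon h}=0,\qquad\int_{Q_\varepsilon}\varrho_\varepsilon=\varepsilon M.\tag{1.2}$$

Horizontal vectors are identified with vectors of $\mathbb R^3$ whose last component vanishes. The formal limit of the density solves the Reynolds problem

$$\operatorname{div}\Big(\frac{h^3}{12\mu}\,r\nabla p(r)-\frac h2\,rs\Big)=0\ \text{ in }\mathbb T^2,\qquad\int_{\mathbb T^2}hr=M.\tag{1.3}$$

With $z=x_3/\varepsilon$, the formal limit of the velocity is

$$v_0=\frac{z(z-h)}{2\mu}\nabla p(r)+\Big(1-\frac zh\Big)s.\tag{1.4}$$

For incompressible fluids the limit was justified by Bayada and Chambat [2], and error estimates of higher order are available [9, 20]. Marušić-Paloka and Starčević [15] treated the isothermal compressible Stokes system, which has no inertia. Chupin and Sart [6] used density dependent viscosities and a friction term. The closest work is that of Ciuperca, Feireisl, Jai and Petrov [7]. For a pressure that blows up at a finite density, they constructed weak solutions of (1.1)–(1.2) and proved convergence along a subsequence, without a rate. They also proved uniqueness for (1.3) in one horizontal dimension. Uniqueness for the Reynolds equation is further studied in [15] for the isothermal law, and in [5, 18] with Dirichlet data.

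We improve the convergence theorem of [7] in three respects. The pressure need not be singular. The Navier–Stokes problem itself is shown to have only one weak solution, which is classical. Finally, the error is determined to all orders. The wall speed $s$ and the variation of $h$ are arbitrary.

We first construct a classical solution, with derivative estimates in the style of Matsumura–Nishida [16] and Valli [19]. We then compare weak solutions with it by a relative energy inequality, as in [10]. In the stationary setting this inequality gives no control of the density, and we recover that control by duality with the linearized Reynolds operator. For unbounded densities the main difficulty is to exclude solutions with large dissipation. We combine potential estimates of the kind developed in [11, 17] with a Hopf extension of the boundary velocity whose layer depends on the solution. The layer follows the highest Lipschitz graph that avoids concentrations of $\nabla u$, an extremal construction reminiscent of Lipschitz percolation [8].

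Section 2 contains the results and two preliminary lemmas. The classical solution is constructed in Section 3. Section 4 is devoted to uniform bounds, the limit $\varepsilon\to0$ and uniqueness. Auxiliary results and the analysis of (1.3) are in the appendices.

## 2 Weak formulation and main results

We assume that $\mu>0$, $\lambda+\mu\ge0$, $h\in C^2(\mathbb T^2)$ and $h_0=\min h>0$. We set $Q=\{(x,z):0<z<h(x)\}$ and regard solutions as functions on $Q$ through $z=x_3/\varepsilon$. For some $\bar\varrho\in(0,\infty]$, we assume $0<M<\bar\varrho|Q|$ and

$$p\in C[0,\bar\varrho)\cap C^1(0,\bar\varrho),\quad p(0)=0,\quad p'>0,\quad \lim_{\varrho\to\bar\varrho}p(\varrho)=\infty,\quad \varrho\le C(1+p(\varrho)).\tag{2.1}$$

The hard sphere laws of [7] are the case $\bar\varrho<\infty$, up to an additive constant. We call $p$ a *$\gamma$-law* if $\bar\varrho=\infty$ and $C^{-1}\varrho^\gamma\le p(\varrho)\le C\varrho^\gamma$ for $\varrho\ge1$.

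A *finite energy weak solution* is a pair satisfying (1.2) with $u_\varepsilon\in H^1(Q_\varepsilon)$, $0\le\varrho_\varepsilon<\bar\varrho$ a.e., and $p(\varrho_\varepsilon),\ \varrho_\varepsilon|u_\varepsilon|^2\in L^1(Q_\varepsilon)$. The continuity equation must hold against all Lipschitz test functions, and the momentum equation against those vanishing on $\partial Q_\varepsilon$. Moreover,

$$\int_{Q_\varepsilon}\mathbb S(\nabla u_\varepsilon):\nabla(u_\varepsilon-U)\le-\int_{Q_\varepsilon}\big(\varrho_\varepsilon u_\varepsilon\otimes u_\varepsilon+\varepsilon^{-2}p(\varrho_\varepsilon)\mathbb I\big):\nabla U\tag{2.2}$$

for one, and hence every, Lipschitz field $U$ with the boundary values (1.2). Classical solutions satisfy (2.2) with equality, and so do the weak solutions of [7] (see [7, Section 3.1.1]).

We call a finite energy weak solution *admissible* in each of the following cases:

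- **(a)** $\bar\varrho<\infty$;
- **(b)** $p$ is a $\gamma$-law with $\gamma>2$;
- **(c)** $p$ is a $\gamma$-law with $1<\gamma\le2$, and $\varrho_\varepsilon|u_\varepsilon-s|^2/x_3\in L^1(Q_\varepsilon)$;
- **(d)** $\varrho_\varepsilon\le\varepsilon^{-1/2}$ a.e.

In (a) and (b) nothing is required of the solution. The condition in (c) involves no bound, and by Hardy's inequality it holds whenever $\varrho_\varepsilon\in L^3$. Case (d) applies to every law (2.1), including $p=\varrho$.

Weak solutions of (1.3) are understood in the class $0\le r<\bar\varrho$ a.e., $p(r)\in H^1(\mathbb T^2)$.

**Theorem 2.1.** *Problem (1.3) has exactly one weak solution $r$. It is continuous, and $0<r<\bar\varrho$. There is $\beta>1$ such that every family of admissible solutions satisfies, as $\varepsilon\to0$,*

$$\varrho_\varepsilon\to r,\quad p(\varrho_\varepsilon)\to p(r)\ \text{ in }L^\beta(Q),\qquad v_\varepsilon\rightharpoonup v_0,\quad\partial_zv_\varepsilon\rightharpoonup\partial_zv_0\ \text{ in }L^2(Q).$$

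**Theorem 2.2.** *Assume in addition that $h\in C^\infty(\mathbb T^2)$ and $p\in C^\infty(0,\bar\varrho)$.*

1. *For all sufficiently small $\varepsilon$, problem (1.1)–(1.2) has exactly one admissible solution, and this solution is classical.*

2. *There are $\varrho_j,v_j,V_j\in C^\infty(\overline Q)$, with $\varrho_0=r$ and $v_0$ given by (1.4), such that for all $k,l\ge0$ and $\varepsilon\le\varepsilon_{k,l}$,*

$$\Big\|(\varrho_\varepsilon,v_\varepsilon,\varepsilon^{-1}V_\varepsilon)-\sum_{j=0}^k\varepsilon^{2j}(\varrho_j,v_j,V_j)\Big\|_{C^l(\overline Q)}\le C_{k,l}\,\varepsilon^{2k+2}.$$

3. *If $s\cdot\nabla h\not\equiv0$, there is $c>0$ such that $\|\varrho_\varepsilon-g\|_{L^1(Q)}\ge c\varepsilon^2$ for all small $\varepsilon$ and all functions $g$ of $x$ alone.*

**Remark 2.3.** One horizontal dimension is included. Planar solutions are solutions independent of $x_2$, and for planar data the unique solution is planar by symmetry. The proof of Theorem 2.1 also allows masses $\varepsilon M_\varepsilon$ with $M_\varepsilon\to M$. We do not know whether the condition in (c), or the density bound for the isothermal gas, can be removed from the uniqueness statement.

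### 2.1 Preliminary results

Put $y=x/\varepsilon$ and $\Omega=\{(y,z):y\in\varepsilon^{-1}\mathbb T^2,\ 0<z<h(\varepsilon y)\}$. As functions on $\Omega$, $\varrho=\varrho_\varepsilon$ and $u=\varepsilon u_\varepsilon$ solve

$$\operatorname{div}(\varrho u)=0,\qquad\operatorname{div}(\varrho u\otimes u)+\nabla p(\varrho)=\mathcal Lu:=\mu\Delta u+(\lambda+\mu)\nabla\operatorname{div}u,\tag{2.3}$$

with wall velocity $\varepsilon s$. Inequality (2.2) holds in $\Omega$ without the factor $\varepsilon^{-2}$.

Unless stated otherwise, integrals, derivatives and norms refer to $\Omega$, and $\|\cdot\|_t$ is the $L^t(\Omega)$ norm. Functions of $x$ are evaluated at $\varepsilon y$. We write $(f)_E$ for the mean of $f$ over $E$, and

$$\langle f\rangle=\varepsilon^2\int_\Omega f=\int_Qf,\qquad[f]_t=\langle|f|^t\rangle^{1/t}.$$

Throughout, $\varepsilon$ is small, and constants implicit in $\lesssim$ depend neither on $\varepsilon$ nor on the solution. Since $\Omega$ has thickness of order one and uniformly regular walls, the Poincaré, Hardy and Sobolev inequalities and the elliptic estimates for $\mathcal L$ are uniform in $\varepsilon$.

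Divide $\varepsilon^{-1}\mathbb T^2$ into equal squares of side between $1/2$ and $1$, and enlarge each by a factor two. Let $C_j$ be the columns of $\Omega$ above the enlarged squares. Let $\phi_j(y)$ be a subordinate partition of unity with bounded gradients, and set $\bar q=\sum_j(q)_{C_j}\phi_j$.

**Lemma 2.4.** *Let $1<t\le2$, $q\in L^1$, $T\in L^t$ and $\nabla q=\operatorname{div}T$. Put $\Phi(\xi)=\min\{\xi^2,|\xi|^t\}$. Then*

$$\|q-(q)_{C_j}\|_{L^t(C_j)}\lesssim\|T\|_{L^t(C_j)},\qquad[q-\bar q]_t+\varepsilon[\nabla_x\bar q]_t\lesssim[T]_t,\qquad\langle\Phi(q-\bar q)\rangle\lesssim\langle\Phi(|T|)\rangle.$$

*Proof.* Testing with Bogovskii fields gives $q-(q)_{C_j}=\mathcal K_jT$ on $C_j$. Here $\mathcal K_j$ is linear and bounded on each $L^t$, uniformly in $j$ and $\varepsilon$ (Appendix A). Hence $q-\bar q=\sum\phi_j\mathcal K_jT$ and $\nabla_y\bar q=-\sum\nabla\phi_j\,\mathcal K_jT$, which proves the first two bounds. For the third, use the $L^2$ bound on $T1_{\{|T|\le1\}}$ and the $L^t$ bound on the rest. ∎

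For smooth data, the linearization of (1.3) has the coefficients

$$a=\frac{h^3r}{12\mu},\qquad\mathbf b=\frac1{p'(r)}\int_0^hv_0\,dz,\qquad\mathsf c=\frac h{p'(r)}.\tag{2.4}$$

They are smooth, and $a,\mathsf c>0$, by Appendix B.

**Lemma 2.5.** *Let the data be smooth and $1<\beta<2$. Suppose that $w\in H^1_0$, $q,T\in L^\beta$ and $G\in L^1$ satisfy*

$$-\mathcal Lw+\nabla q=\operatorname{div}T,\qquad\operatorname{div}\big(rw+\varepsilon qv_0/p'(r)+G\big)=0,$$

*the second equation holding against all test functions in $C^1(\overline\Omega)$. Then*

$$[\bar q]_\beta\lesssim[\nabla w]_2+[T]_\beta+\varepsilon^{-1}\big([T]_1+[G]_1\big)+|\langle q/p'(r)\rangle|.$$

*Proof.* Let $\|g\|_{L^{\beta'}(\mathbb T^2)}\le1$. By Lemma A.1 there are $\psi(x)$ and $\tau\in\mathbb R$ with

$$\operatorname{div}_x(a\nabla_x\psi)+\mathbf b\cdot\nabla_x\psi+\tau\mathsf c=g,\qquad\|\psi\|_{W^{2,\beta'}(\mathbb T^2)}+|\tau|\lesssim1.$$

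Since $\beta'>2$, $\psi$ is bounded in $C^1(\mathbb T^2)$. Test the first equation with the horizontal field $\Psi=\frac{z(h-z)}{2\mu}r\nabla_x\psi$. It satisfies

$$-\mu\partial_z^2\Psi=r\nabla_x\psi,\qquad\int_0^h\Psi\,dz=a\nabla_x\psi,\qquad|\partial_z\Psi|\lesssim1,\qquad[\nabla_y\Psi]_{\beta'}\lesssim\varepsilon.$$

Therefore

$$\langle rw\cdot\nabla_x\psi\rangle=\varepsilon\int_{\mathbb T^2}\bar q\operatorname{div}_x(a\nabla_x\psi)+O\big(\varepsilon[\nabla w]_2+\varepsilon[q-\bar q]_\beta+\varepsilon[T]_\beta+[T]_1\big).$$

The second equation, tested with $\psi$, gives

$$\langle rw\cdot\nabla_x\psi\rangle=-\varepsilon\int_{\mathbb T^2}\bar q\,\mathbf b\cdot\nabla_x\psi+O\big(\varepsilon[q-\bar q]_1+[G]_1\big).$$

Also $\int_{\mathbb T^2}\mathsf c\bar q=\langle q/p'(r)\rangle+O([q-\bar q]_1)$. These three identities and Lemma 2.4 bound $\int_{\mathbb T^2}\bar qg$ as claimed. ∎

## 3 Existence of classical solutions

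In this section the data are smooth, and constants may depend on two fixed integers $k,m\ge3$.

### 3.1 Approximate solutions

Write the physical velocity as $(v,\varepsilon V)$, and put $\theta=\operatorname{div}_xv+\partial_zV$ and $\mathrm D=v\cdot\nabla_x+V\partial_z$. On $Q$, system (1.1) becomes

$$\begin{aligned}&\operatorname{div}_x(\varrho v)+\partial_z(\varrho V)=0,\\&\nabla_xp-\mu\partial_z^2v=\varepsilon^2\big(\mu\Delta_xv+(\lambda+\mu)\nabla_x\theta-\varrho\mathrm Dv\big),\\&\partial_zp=\varepsilon^2\big(\mu\partial_z^2V+(\lambda+\mu)\partial_z\theta\big)+\varepsilon^4\big(\mu\Delta_xV-\varrho\mathrm DV\big).\end{aligned}\tag{3.1}$$

We solve it in formal power series in $\varepsilon^2$. At order zero we take $r$, $v_0$ and $V_0=-r^{-1}\int_0^z\operatorname{div}_x(rv_0)$. By (1.3), $V_0$ vanishes at $z=h$.

Suppose the terms of order less than $j$ are known, and let dots denote smooth functions determined by them. The last two equations, with $v_j=0$ on the walls, give

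$$p'(r)\varrho_j=q_j(x)+\cdots,\qquad v_j=\frac{z(z-h)}{2\mu}\nabla q_j+\cdots.$$

The first equation determines $V_j$ with $V_j|_{z=0}=0$. The remaining conditions $V_j|_{z=h}=0$ and $\int_Q\varrho_j=0$ read

$$\operatorname{div}(a\nabla q_j-\mathbf bq_j)=\operatorname{div}(\cdots),\qquad\int_{\mathbb T^2}\mathsf cq_j=\cdots.$$

Lemma A.1 provides a smooth solution $q_j$, which completes the induction.

Define on $\Omega$

$$R=\sum_{j\le k}\varepsilon^{2j}\varrho_j,\qquad U=\frac\varepsilon R\sum_{i+j\le k}\varepsilon^{2(i+j)}\varrho_i\,(v_j,\varepsilon V_j).$$

This pair satisfies the continuity equation, the boundary conditions and the mass constraint exactly. Its residual $\mathcal R$ in the momentum equation of (2.3) is $O(\varepsilon^{2k+2})$ pointwise, with all derivatives. Moreover,

$$|R-r|+|U-\varepsilon v_0|+|\operatorname{div}U|\lesssim\varepsilon^2,\qquad|\nabla R|+|U|+|\nabla U|\lesssim\varepsilon,\tag{3.2}$$

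and all higher derivatives of $R$ and $U$ are $O(\varepsilon)$.

### 3.2 The linearized problem

Put $\alpha=1/p'(R)$ and

$$\|(q,w)\|_*=\|w\|_{H^1}+\varepsilon\big(\|q\|_{H^m}+\|w\|_{H^{m+1}}\big).$$

**Lemma 3.1.** *Let $\tilde u=U+\tilde w$, where $\tilde w\in H^1_0$ and $\|\tilde w\|_{H^{m+1}}\le\varepsilon^2$. For $f\in H^{m-1}$, the problem*

$$-\mathcal Lw+\nabla q=f,\qquad\operatorname{div}(Rw+\alpha q\tilde u)=0,\qquad w|_{\partial\Omega}=0,\qquad\int\alpha q=0\tag{3.3}$$

*has a unique solution in $H^m\times H^{m+1}$, and $\|(q,w)\|_*\lesssim\|f\|_{H^{-1}}+\varepsilon\|f\|_{H^{m-1}}$.*

*Proof. Step 1: the basic estimate.* Write $f=\operatorname{div}T$ with $\|T\|_2\lesssim\|f\|_{H^{-1}}$, and put $d=\|\nabla w\|_2$. The field $\tilde u$ is tangent to the walls, and $|\operatorname{div}\tilde u|+|\tilde u||\nabla R|\lesssim\varepsilon^2$. The second equation of (3.3) and an integration by parts therefore give

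$$\Big|\int q\operatorname{div}w\Big|\lesssim\varepsilon\|q\|_2\,d+\varepsilon^2\|q\|_2^2.$$

Testing the first equation with $w$ and using Lemma 2.4, we obtain

$$d\lesssim\|T\|_2+[q]_2,\qquad[q-\bar q]_2+\varepsilon[\nabla_x\bar q]_2\lesssim\varepsilon(d+\|T\|_2).$$

By (3.2), Lemma 2.5 applies with $|G|\lesssim\varepsilon^2(|w|+|q|)$ and $|\langle q/p'(r)\rangle|\lesssim\varepsilon^2[q]_2$. It yields

$$[\bar q]_{3/2}\lesssim\|T\|_2+\varepsilon d+\varepsilon[q]_2.$$

Since $[\bar q]_2\le\tau[\nabla_x\bar q]_2+C_\tau[\bar q]_{3/2}$ for every $\tau>0$, choosing first $\tau$ and then $\varepsilon$ small gives

$$\|w\|_{H^1}+\varepsilon\|q\|_2\lesssim\|f\|_{H^{-1}}.\tag{3.4}$$

*Step 2: derivatives.* For $\kappa\ge0$ and $g\in H^m$, consider a solution $(q,w)\in H^m\times(H^{m+1}\cap H^1_0)$ of

$$-\mathcal Lw+\nabla q=f,\qquad R^{-1}\operatorname{div}(Rw+\alpha q\tilde u)+\kappa q=g.$$

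We claim that, uniformly in $\kappa$,

$$Y:=\|q\|_{H^m}+\|w\|_{H^{m+1}}\lesssim\|f\|_{H^{m-1}}+\|g\|_{H^m}+\|q\|_2.\tag{3.5}$$

Set $Y_0=\|f\|_{H^{m-1}}+\|g\|_{H^m}+\|q\|_{H^{m-1}}$ and $S=Y_0+(Y_0Y)^{1/2}+\varepsilon^{1/2}Y$. With $\Lambda=\alpha\tilde u/R$, the second equation reads

$$\operatorname{div}w+\Lambda\cdot\nabla q+\kappa q=g_1,\qquad\|g_1\|_{H^m}\lesssim Y_0+\varepsilon Y.\tag{3.6}$$

The vector fields $D_i=\partial_{y_i}+\varepsilon z(\partial_{x_i}h/h)\partial_z$, $i=1,2$, are tangent to both walls. Apply $D^\iota$, $|\iota|\le m$, to both equations. The commutators are $O(\varepsilon Y)$, in $H^{-1}$ for the momentum equation and in $L^2$ for (3.6). Test with $D^\iota w\in H^1_0$ and $D^\iota q$, respectively, and add. The pressure terms cancel, the term with $\kappa$ is nonnegative, and $|\operatorname{div}\Lambda|\lesssim\varepsilon$. Thus $\|D^\iota w\|_{H^1}\lesssim S$. Nečas' inequality then gives $\|D^\iota q\|_2\lesssim S$.

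The effective viscous flux $F=q-(\lambda+2\mu)\operatorname{div}w$ satisfies

$$\nabla F=f-\mu\operatorname{curl}\operatorname{curl}w,\qquad\Delta F=\operatorname{div}f.$$

We have shown that $\|D^\iota F\|_2\lesssim S$ for $|\iota|\le m$. Each term in the vertical component of $\operatorname{curl}\operatorname{curl}w$ contains a horizontal derivative, so $\|D^\iota\partial_zF\|_2\lesssim S$ for $|\iota|\le m-1$. The identity $\partial_z^2F=\operatorname{div}f-\Delta_yF$ controls the remaining derivatives by induction. Hence $\|F\|_{H^m}\lesssim S$.

Now insert $\operatorname{div}w=(q-F)/(\lambda+2\mu)$ into (3.6). This gives a transport equation for $q$ with damping at least $(\lambda+2\mu)^{-1}$, and its $H^m$ energy estimate is $\|q\|_{H^m}\lesssim S$. Elliptic regularity for $\mathcal L$ gives $Y\lesssim S$, so $Y\lesssim Y_0$. Interpolating the term $\|q\|_{H^{m-1}}$ proves (3.5). Together, (3.4) and (3.5) give uniqueness and the asserted bound.

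*Step 3: solvability.* Let $w[q]\in H^1_0$ solve $\mathcal Lw=\nabla q$, and define

$$\mathcal Aq=R^{-1}\operatorname{div}(Rw[q]+\alpha q\tilde u)\quad\text{on}\quad\{q\in H^m:\Lambda\cdot\nabla q\in H^m\}.$$

This operator differs from $\Lambda\cdot\nabla$ by a bounded operator on $H^m$. Hence $\mathcal A+\kappa$ is invertible for large $\kappa$ (Appendix A). By (3.5) it is semi-Fredholm for every $\kappa\ge0$, so $\mathcal A$ has index zero.

By (3.4), the functional $q\mapsto\int\alpha q$ is injective on $\ker\mathcal A$. The range of $\mathcal A$ lies in $\{g:\int Rg=0\}$. It follows that the range equals this hyperplane and that the kernel is one-dimensional. Let $w_f\in H^1_0$ solve $-\mathcal Lw_f=f$. We can then solve $\mathcal Aq=-R^{-1}\operatorname{div}(Rw_f)$ with $\int\alpha q=0$, and $w=w[q]+w_f$ completes the solution. ∎

### 3.3 The fixed point

Let $\mathcal C$ be the set of $(\tilde q,\tilde w)$ with $\tilde w\in H_0^1$, $\int\alpha\tilde q=0$ and $\|(\tilde q,\tilde w)\|_*\le\varepsilon^k$. For such a pair put $\tilde\varrho=R+\alpha\tilde q$ and $\tilde u=U+\tilde w$. Let $(q,w)$ solve (3.3) with

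$$f=-\mathcal R-\operatorname{div}(\tilde\varrho\,\tilde u\otimes\tilde u-RU\otimes U)-\nabla\big(p(\tilde\varrho)-p(R)-\tilde q\big).$$

The terms of $f$ linear in $\tilde w$ carry a factor $U$, and those linear in $\tilde q$ carry $U\otimes U$. Since $H^m$ is an algebra, Lemma 3.1 gives

$$\|(q,w)\|_*\lesssim\varepsilon^{2k+1}+\varepsilon\cdot\varepsilon^k+\varepsilon^{-2}\varepsilon^{2k}\lesssim\varepsilon^{k+1}.$$

Thus the map sends $\mathcal C$ into itself for small $\varepsilon$. The set $\mathcal C$ is convex and compact in $L^2\times H^1$. The map is continuous in this topology, by compactness and uniqueness for (3.3).

Schauder's theorem yields a classical solution $(R+\alpha q,U+w)$ with

$$\|q\|_{H^m}+\|w\|_{H^{m+1}}\le\varepsilon^{k-1}.\tag{3.7}$$

This solution again satisfies (3.2). Its density is bounded, so it is admissible.

## 4 Justification of the Reynolds system

Sections 4.1 and 4.2 use only the hypotheses of Theorem 2.1.

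### 4.1 Uniform bounds

**Proposition 4.1.** *There is $\beta\in(1,5/4]$ with the following property. Let $(\varrho,u)$ be admissible, and let $U$ have the same boundary values as $u$, with $|U|+|\nabla U|\lesssim\varepsilon$. Then $\varrho\in L^\beta$, and $w=u-U$ and $d=\|\nabla w\|_2$ satisfy*

$$d\lesssim1,\qquad\|\varrho|w|^2\|_1+\|\varrho|w|^2\|_\beta\lesssim\varepsilon^{-1/2}d^2.\tag{4.1}$$

Put $\mathcal E=1+\|\nabla u\|_2^2$, so that $d^2\lesssim\mathcal E$. Fix the divergence free extension $U_0=\varepsilon\chi_0(z)s$, where $\chi_0$ is smooth, equals $1$ near $0$, and vanishes for $z\ge h_0$.

In cases (a) and (d), inequality (2.2) with $U_0$ gives $\mathcal E\lesssim1+\varepsilon\|\varrho\|_\infty\mathcal E$. Hence $\mathcal E\lesssim1$, and (4.1) follows from Sobolev's inequality.

For the rest of Section 4.1, $p$ is a $\gamma$-law with $\gamma>1$. Fix $\eta>0$ so small that

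$$\frac{1+\eta}\gamma+2\eta\le1,\qquad\varkappa:=2-\eta-\frac{2+\eta}\gamma>0,\qquad\varkappa\ge1\ \text{ if }\gamma>2.\tag{4.2}$$

For two parameters $t<t'$, the sign $\lesssim_t$ allows an additional fixed negative power of $t'-t$.

#### 4.1.1 Interior estimates

**Lemma 4.2.** *Let $\beta>1$ be close enough to $1$. Let $B$ be a ball of radius $\ell\le1$ with $2B\subset\Omega$, and let $w\in H^1(2B)$ satisfy $|u-w|\le1$. Put*

$$m=(\varrho)_{2B},\qquad g=(|\nabla u|^2)_{2B}^{1/2},\qquad e=(|w|^2+\ell^2|\nabla w|^2)_{2B}.$$

*Then*

$$\big(\varrho^\beta|w|^{2\beta}\big)_B^{1/\beta}\lesssim(1+m)\,e(1+e)^\eta+\min\{g,\ g^{1/\gamma}e\}.$$

*Proof.* We use only that $\varrho u\otimes u+p\mathbb I$ has the same divergence as a tensor of mean square $O(g^2)$. We may therefore rescale so that $B=B_1$. For $1\le t<t'\le2$ let

$$N(t)=1+g+\int_{B_t}(p+\varrho|w|^2),\qquad N'=N(t').$$

For $X_0\in B_t$ and $0<\varsigma<(t'-t)/2$, consider the field $(X-X_0)/\max\{\varsigma,|X-X_0|\}$. Its gradient is positive semidefinite, equals $\mathbb I/\varsigma$ on $B(X_0,\varsigma)$, and is bounded in $L^2(B_2)$. Multiply it by a cut-off at scale $t'-t$ and test the equation. Since $\varrho+\varrho^\gamma\lesssim1+p$, we obtain

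$$\int_{B_t\cap B(X_0,\varsigma)}(\varrho^\gamma+\varrho|w|^2)\lesssim_tN'\varsigma.\tag{4.3}$$

For larger $\varsigma$ this bound is trivial.

Let $\beta_0=\min\{3\gamma/(\gamma+2),5/4\}$, so that $1<\beta_0<\gamma$. By (4.3) and Hölder's inequality, the measure $\varrho^{\beta_0}dX$ on $B_t$ gives a ball of radius $\varsigma\le1$ mass $\lesssim_tN'^{\beta_0/\gamma}\varsigma^{\beta_0}$. The trace inequality of Appendix A yields

$$\|\varrho|w|^2\|_{L^{\beta_0}(B_t)}\lesssim_tN'^{1/\gamma}e.\tag{4.4}$$

Similarly, for $0<\theta<1$, the measure $\varrho|w|^{2\theta}dX$ gives such a ball mass $\lesssim_tN'\varsigma^{\theta+(1-\theta)(3-2/\gamma)}$. The exponent exceeds $1$, so $\int_{B_t}\varrho|w|^{2+2\theta}\lesssim_tN'e$. Hence

$$\int_{B_t}\varrho|w|^2\lesssim_tm^{\theta/(1+\theta)}(N'e)^{1/(1+\theta)}.$$

Put $b=(1+\eta)/(2+\eta)>1/2$ and choose $\theta$ with $1/(1+\theta)<b$. Interpolation with (4.4) gives, for $\beta$ close to $1$,

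$$\|\varrho|w|^2\|_{L^\beta(B_t)}\lesssim_tm^{1-b}(N'e)^b.\tag{4.5}$$

On half of $B_t$ we have $\varrho\lesssim m$, and thus $p\lesssim1+m^\gamma$. The first estimate of Lemma 2.4, applied on $B_t$, therefore gives

$$N(t)\lesssim_t1+g+m^\gamma+m^{1-b}(N'e)^b+N'^{1/\gamma}.$$

By Young's inequality and the iteration lemma of Appendix A,

$$N(3/2)\lesssim(1+m)^\gamma+me^{1+\eta}+g.$$

Now take $t=1$ and $t'=3/2$. If the first term on the right is the largest, (4.4) gives the bound $(1+m)e$. If the second is the largest, (4.5) gives $me^{1+\eta}$. If the third is the largest, (4.4) gives $g^{1/\gamma}e$, while (4.5) and Young's inequality give $g+me^{1+\eta}$. ∎

We fix such a $\beta\le\beta_0$, with $3-3/\beta\le\varkappa$.

#### 4.1.2 Estimates near the walls

**Lemma 4.3.** *Let $N=1+\max_j\int_{C_j}(p+\varrho|u|^2)$, and let $w,d$ be as in Proposition 4.1. Then*

$$\sum_j\|\varrho|w|^2\|_{L^\beta(C_j)}\lesssim\mathcal E^2N^{1/\gamma}d^2.\tag{4.6}$$

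*If $\gamma>2$, then $\varrho|u-\varepsilon s|^2/z\in L^1(\Omega)$.*

*Proof.* Let $X_0=(y_0,z_0)$ lie on a wall, and let $\vartheta=z$ or $\vartheta=h(\varepsilon y)-z$ accordingly. For small $\ell>0$ put

$$\phi=\ell+|y-y_0|^2,\qquad\Xi=\chi\,\frac{\vartheta}{\vartheta+\phi}\nabla\vartheta,$$

where $\chi$ is a cut-off around $X_0$ at a fixed scale. Since $|\nabla\phi|^2\le4\phi$, Young's inequality gives, for $\xi\in\mathbb R^3$,

$$\xi\otimes\xi:\nabla\Xi\ge\chi\,\frac{\phi\,(\xi\cdot\nabla\vartheta)^2}{2(\vartheta+\phi)^2}-C|\xi|^2.$$

In particular $\operatorname{div}\Xi\ge-C$ everywhere, and $\operatorname{div}\Xi\ge c/\ell-C$ on $B(X_0,\ell)$. Moreover,

$$\|\nabla\Xi\|_2^2\lesssim1+\int_{|y-y_0|\lesssim1}\frac{dy}\phi\lesssim\log(2/\ell).$$

Testing the momentum equation with $\Xi$, we find

$$\int_{\Omega\cap B(X_0,\ell)}p\lesssim N\mathcal E^{1/2}\ell^{1-\eta}.\tag{4.7}$$

Cover $\Omega$ by Whitney balls $B$, of radius $\ell$ comparable to their distance from $\partial\Omega$, such that the balls $2B\subset\Omega$ have bounded overlap. Let $\omega=|\nabla w|^2+|w|^2/\operatorname{dist}(\cdot,\partial\Omega)^2$. By Hardy's inequality, $\int\omega\lesssim d^2$. In the notation of Lemma 4.2, (4.7) gives

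$$1+m+g^{1/\gamma}\lesssim\mathcal E^{1/2}N^{1/\gamma}\ell^{-(2+\eta)/\gamma},\qquad e\lesssim\ell^{-1}\int_{2B}\omega\lesssim\mathcal E/\ell.$$

Consequently,

$$\big(\varrho^\beta|w|^{2\beta}\big)_B^{1/\beta}\lesssim\mathcal E^2N^{1/\gamma}\ell^{\varkappa-3}\int_{2B}\omega.$$

Multiplying by $\ell^{3/\beta}$ and summing proves (4.6). If $\gamma>2$, take $U=U_0$, multiply by $\ell^2$ and sum. Since $\varkappa\ge1$, this proves the last assertion. ∎

#### 4.1.3 Energy estimates

**Lemma 4.4.** *In cases (b) and (c), $\mathcal E\lesssim1$.*

*Proof.* Put $v=u-\varepsilon s$ and $\omega=|\nabla u|^2+|v|^2/z^2$, so that $\int\omega\lesssim\mathcal E$. In both cases $\varrho|v|^2/z$ is integrable.

*Step 1: the pressure in an interior slab.* Let $\mathcal S=\{h_0/2<z<3h_0/4\}$ and

$$t_j=\|\nabla u\|_{L^2(C_j\cap\mathcal S)}+\|\varrho|u|^2\|_{L^\beta(C_j\cap\mathcal S)}.$$

Apply Lemma 4.2 with $w=u$ on balls of fixed radius. The mass constraint gives $m\lesssim\varepsilon^{-2}$. Using the entry $g$ of the minimum, we obtain

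$$\sum t_j\lesssim\varepsilon^{-2}\mathcal E^{1+\eta}+\varepsilon^{-1}\mathcal E^{1/2}.$$

The proof of Lemma 2.4 applies to $\mathcal S$. Together with Poincaré's inequality on $\varepsilon^{-1}\mathbb T^2$, it gives a constant $p_*$ with $\langle1_{\mathcal S}|p-p_*|\rangle\lesssim\varepsilon\sum t_j$. By the mass constraint, $p\lesssim1$ on half of $\mathcal S$. Hence

$$\Pi:=1+\langle1_{\mathcal S}(p+\varrho|u|^2)\rangle\lesssim\varepsilon^{-1}\mathcal E^{1+\eta}.\tag{4.8}$$

*Step 2: choice of the layer.* Let $L\ge1$ be a constant, to be fixed later. Define the open set

$$\mathcal B=\Big\{X=(y,z):0<z<h_0/2,\ \int_{B(X,z/2)}\omega>L\varepsilon^2z^{1-\eta}\Big\}.$$

Consider the functions of $y$ with values in $[0,h_0/4]$ and Lipschitz constant at most $1/100$ whose graphs avoid $\mathcal B$. This family contains $0$, and it is closed under maxima and uniform limits. It therefore has a largest element $\delta_*$.

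Suppose that $\delta_*(y_0)<t\le h_0/8$. For every $t_1\in(t,2t)$, the cone $z+|y-y_0|/100=t_1$ meets $\mathcal B$. Otherwise $\max\{\delta_*,\,t_1-|y-y_0|/100\}$ would belong to the family, contradicting maximality.

By Vitali's lemma, choose disjoint balls $B(X_i,z_i/2)$, centred at such intersection points, whose fivefold enlargements cover all of them. The Lipschitz function $z+|y-y_0|/100$ maps these enlargements onto a set containing $(t,2t)$. Thus

$$t\lesssim\sum z_i\lesssim t^\eta\sum z_i^{1-\eta}\lesssim\frac{t^\eta}{L\varepsilon^2}\int_{\{|y-y_0|<Ct\}}\omega.$$

Integrating over $y_0\in\{\delta_*<t\}$ gives $\varepsilon^2|\{\delta_*<t\}|\lesssim t^{1+\eta}\mathcal E/L$.

Choose $\tau\in(0,h_0/4)$ so small that $\int_{\{z<2\tau\}}\varrho|v|^2/z\le1$, and put $\delta=\max\{\delta_*,\tau\}$. Then

$$\varepsilon^2\int\frac{dy}\delta\le C(1+\mathcal E/L),\tag{4.9}$$

with $C$ independent of $L$ and $\tau$.

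*Step 3: estimates in the layer.* In this step constants may depend on $L$, but not on $\tau$. For $1/30\le t<t'\le1/10$ set

$$\Sigma_t=\{|z/\delta(y)-1|<t\},\qquad I(t)=\int_{\Sigma_t}\frac{\varrho|u|^2}z,\qquad P(t)=\Big\langle1_{\Sigma_t}\frac{1+p}z\Big\rangle.$$

Let $X=(y,z)\in\Sigma_t$ with $z\ge2\tau$. Then $\delta(y)=\delta_*(y)$, so $(y,\delta(y))\notin\mathcal B$. For $B=B(X,(t'-t)z/10)$, the ball $2B$ lies in $\Sigma_{t'}$ and in $B((y,\delta(y)),\delta(y)/2)$. Lemma 4.2 therefore applies with $w=v$ and

$$e\lesssim_t\varepsilon^2z^{-\eta},\qquad g\lesssim_tz^{-1-\eta/2}.$$

Using (4.2) and $|u|^2\lesssim|v|^2+\varepsilon^2$, we get

$$(\varrho|u|^2)_B\lesssim_t\varepsilon^2\big(z^{-2\eta}(\varrho)_{2B}+z^{-1}\big).$$

Sum over a cover of bounded overlap, and use the choice of $\tau$ on $\{z<2\tau\}$. This gives

$$I(t)\lesssim_t1+\big\langle1_{\Sigma_{t'}}(\varrho z^{-1-2\eta}+z^{-2})\big\rangle\lesssim_tP(t')^{1/\gamma}\mathcal E^{2\eta}+\mathcal E.\tag{4.10}$$

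The last step uses Hölder's and Jensen's inequalities, (4.9), and $2\eta\gamma/(\gamma-1)\le1$.

Next, test the momentum equation with $\Xi=\zeta(z)\Theta(z/\delta(y))e_3$. Here $\Theta$ rises affinely from $0$ to $1$ on $[1-t,1+t]$, and $\zeta$ falls affinely from $1$ to $0$ on $[h_0/2,3h_0/4]$; both are constant outside these intervals. On $\Sigma_t$ we have $\operatorname{div}\Xi\gtrsim1/z$ and $|\nabla\Xi|\lesssim1/z$. Outside $\Sigma_t\cup\mathcal S$, $\nabla\Xi$ vanishes. By (4.9), $\|\nabla\Xi\|_2^2\lesssim\varepsilon^{-2}\mathcal E$. Therefore

$$P(t)\lesssim\Pi+\varepsilon^2I(t)+\varepsilon\mathcal E\lesssim_t\Pi+\mathcal E+P(t')^{1/\gamma}\mathcal E^{2\eta}.$$

The iteration lemma and (4.8) give $P(1/20)\lesssim\varepsilon^{-1}\mathcal E^{1+\eta}$. By (4.10) and (4.2),

$$I(1/30)\le C_L\,\varepsilon^{-1/\gamma}\mathcal E.\tag{4.11}$$

*Step 4: the extension.* Let $\delta^*(y,z)$ be the mollification of $\delta$ over the disc of radius $z$ centred at $y$. Then $|\delta^*-\delta|\le z/100$ and $|\nabla\delta^*|+z|\nabla^2\delta^*|\lesssim1$. Take a smooth $\chi$ that vanishes on $(-\infty,1]$ and equals $1$ on $[1.01,\infty)$. Set

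$$\Psi=z\chi(\delta^*/z),\qquad U_1=\varepsilon\big(\partial_z\Psi\,s,\ -s\cdot\nabla_y\Psi\big).$$

The field $U_1$ is Lipschitz, is divergence free, and has the boundary values of $u$. Moreover $|\nabla U_1|\le C\varepsilon z^{-1}1_{\Sigma_{1/30}}$. From (2.2), (4.9) and (4.11),

$$\mathcal E\le C\big(1+\|\nabla U_1\|_2^2+\varepsilon I(1/30)\big)\le C+\big(C/L+C_L\varepsilon^{1-1/\gamma}\big)\mathcal E.$$

Choosing first $L$ large and then $\varepsilon$ small proves the lemma. ∎

#### 4.1.4 Pressure estimates

We complete the proof of Proposition 4.1. Let now $t_j=\|\nabla u\|_{L^2(C_j)}+\|\varrho|u|^2\|_{L^\beta(C_j)}$. By Lemma 2.4, the means of $p$ on two overlapping columns $C_i,C_j$ differ by $O(t_i+t_j)$. Some column $C_{j_0}$ has mean density $O(1)$, and hence $(p)_{C_{j_0}}\lesssim1+t_{j_0}$.

Any column can be joined to $C_{j_0}$ by a chain of $O(1/\varepsilon)$ distinct columns. We have $\|\varrho\|_{L^\beta(C_j)}\lesssim N^{1/\gamma}$ and $|U|^2\lesssim\varepsilon^2$. By Lemma 4.4 and (4.6), the sum of the $t_j$ along such a chain is therefore $O(\varepsilon^{-1/2}+N^{1/\gamma})$. Thus

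$$N\lesssim\varepsilon^{-1/2}+N^{1/\gamma}.$$

Hence $N\lesssim\varepsilon^{-1/2}$, and (4.6) gives (4.1). ∎

### 4.2 Limit $\varepsilon\to0$

We prove the convergence in Theorem 2.1; the assertions about (1.3) are proved in Appendix B. Proposition 4.1 with $U=U_0$ gives

$$[\nabla u]_2\lesssim\varepsilon,\qquad\langle\varrho|u|^2\rangle\lesssim\varepsilon^{3/2},\qquad[\varrho|u|^2]_\beta\lesssim\varepsilon+\varepsilon^2[p]_\beta.$$

By Lemma 2.4,

$$[p-\bar p]_\beta+\varepsilon[\nabla_x\bar p]_\beta\lesssim\varepsilon+\varepsilon^2[p]_\beta.$$

Fix $\varrho_*\in(M/|Q|,\bar\varrho)$. Then $p\le p(\varrho_*)$ on a subset of $Q$ of measure at least $|Q|-M/\varrho_*$. Poincaré's inequality now gives $[p]_\beta\lesssim1$. Hence $\bar p$ is bounded in $W^{1,\beta}(\mathbb T^2)$, which embeds compactly in $L^2$.

Along a subsequence, $\bar p\to p_\infty$ in $L^2(\mathbb T^2)$ and $p\to p_\infty$ in $L^\beta(Q)$. By (2.1), $\varrho\to\varrho_\infty:=p^{-1}(p_\infty)$ in $L^\beta(Q)$. Also $v_\varepsilon\rightharpoonup v$ and $\partial_zv_\varepsilon\rightharpoonup\partial_zv$ in $L^2(Q)$.

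Test the momentum equation with a fixed horizontal field in $C_c^\infty(Q)$ and divide by $\varepsilon$. In the limit, $\mu\partial_z^2v=\nabla p_\infty$. Thus $p_\infty\in H^1(\mathbb T^2)$, and $v$ is given by (1.4) with $\varrho_\infty$ in place of $r$.

To pass to the limit in $\varrho v_\varepsilon$, let $E=\{p>2(1+\bar p)\}$. Outside $E$ we have $\varrho\lesssim1+\bar p$, so $\varrho1_{E^c}\to\varrho_\infty$ in $L^2(Q)$. On $E$ we have $\varrho\lesssim p-\bar p$, so

$$\langle1_E\varrho|v_\varepsilon|\rangle\le\langle1_E\varrho\rangle^{1/2}\langle\varrho|v_\varepsilon|^2\rangle^{1/2}\lesssim\varepsilon^{1/2}\varepsilon^{-1/4}\to0.$$

Testing the continuity equation with functions of $x$ shows that $\varrho_\infty$ solves (1.3). Hence $\varrho_\infty=r$, and the whole family converges. This proves Theorem 2.1.

Since the family was arbitrary, we have also shown that

$$[\bar p-p(r)]_2\to0\quad\text{uniformly over admissible solutions}.\tag{4.12}$$

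### 4.3 Uniqueness

Let the data be smooth. In this section $(R,U)$ denotes the exact classical solution constructed with $k=m=3$, which satisfies (3.2). For an admissible solution $(\varrho,u)$ put

$$w=u-U,\quad\sigma=\varrho-R,\quad q=p(\varrho)-p(R),\quad d=\|\nabla w\|_2,\quad n=[\bar q]_2.$$

By (4.12), $n\to0$ uniformly over admissible solutions. Let $\Phi(\xi)=\min\{\xi^2,|\xi|^\beta\}$. The range of $R$ lies in a fixed compact subset of $(0,\bar\varrho)$, so (2.1) and Taylor's formula give

$$|\sigma|\lesssim|q|,\qquad|q-p'(R)\sigma|\lesssim\Phi(q).\tag{4.13}$$

*Step 1: the pressure.* We have $-\mathcal Lw+\nabla q=\operatorname{div}T$ with $T=RU\otimes U-\varrho u\otimes u$. Distinguishing the sets $\{\varrho\le2R\}$ and $\{\varrho>2R\}$, we find

$$|T|\lesssim\varrho|w|^2+\varepsilon|w|+\varepsilon^2|q|.$$

Use (4.1) and Lemma 2.4, and absorb the terms containing $\varepsilon^2q$. Since $\beta\le5/4$, this gives

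$$\begin{gathered}{}[q]_\beta+[\nabla_x\bar q]_\beta+\varepsilon^{-1}[T]_\beta+\varepsilon^{-3/2}[T]_1\lesssim d+n,\\\langle\Phi(q-\bar q)\rangle\lesssim\varepsilon^{4/3}(d^2+n^2),\qquad\langle\Phi(q)\rangle\lesssim n^2+\varepsilon^{4/3}d^2.\end{gathered}\tag{4.14}$$

We also have the pointwise bound

$$|\sigma|\lesssim|\bar q|+\big((1+\varrho)\Phi(q-\bar q)\big)^{1/2}.$$

This follows from (4.13) if $|q-\bar q|\le\max\{1,|\bar q|\}$. Otherwise $|\sigma|$ is bounded by a multiple of each of $\Phi(q-\bar q)$ and $1+\varrho$. Now (4.1) and (4.14) imply

$$\varepsilon^{-1}\langle|\sigma||w|\rangle\lesssim nd+\varepsilon^{1/3}d^2.\tag{4.15}$$

*Step 2: the relative energy.* From (2.2), subtract the momentum equation for $(R,U)$ tested with $w$. Then use the continuity equation for $(\varrho,u)$ with the test functions $|U|^2/2$ and $\int^Rp'(t)t^{-1}dt$, together with $\operatorname{div}(RU)=0$. The result is

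$$\int\mathbb S(\nabla w):\nabla w\le-\int\big((\varrho w+\sigma U)\cdot\nabla U\big)\cdot w-\int\frac\sigma R\,w\cdot\nabla p(R)-\int\big(q-p'(R)\sigma\big)\operatorname{div}U.$$

By (3.2), (4.1) and (4.13)–(4.15),

$$d^2\lesssim\varepsilon^{1/2}d^2+\varepsilon^{-1}\langle|\sigma||w|\rangle+\langle\Phi(q)\rangle\lesssim\varepsilon^{1/3}d^2+nd+n^2.$$

Thus $d\lesssim n$, and (4.14) gives $\|\bar q\|_{W^{1,\beta}(\mathbb T^2)}\lesssim n$.

*Step 3: duality.* The difference of the continuity equations is $\operatorname{div}(Rw+\sigma U+\sigma w)=0$. It has the form required in Lemma 2.5, with

$$|G|\lesssim\varepsilon^2|w|+|\sigma||w|+\varepsilon\Phi(q)+\varepsilon^2|q|.$$

Since $\langle\sigma\rangle=0$, we also have $|\langle q/p'(r)\rangle|\lesssim\langle\Phi(q)\rangle+\varepsilon^2[q]_1$. Lemma 2.5, (4.14), (4.15) and $d\lesssim n$ give

$$[\bar q]_\beta\lesssim(\varepsilon^{1/2}+n)\,n.$$

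Interpolating $L^2(\mathbb T^2)$ between $L^\beta$ and $W^{1,\beta}$, we obtain $n\lesssim(\varepsilon^{1/2}+n)^\theta n$ for some $\theta>0$. Since $n\to0$ uniformly, $n=0$ for all small $\varepsilon$. Then $d=0$, and $q=0$ by (4.14). This proves part 1 of Theorem 2.2.

In particular, the solutions constructed in Section 3 for different $k$ and $m$ coincide for small $\varepsilon$. Returning from $\Omega$ to $Q$ in (3.7) costs a power of $\varepsilon$ that depends only on the number of derivatives. Taking $m=l+3$ and $k$ arbitrarily large in (3.7) proves part 2.

### 4.4 Optimality of the rate

By part 2, it suffices to show that $\partial_z\varrho_1\not\equiv0$ when $s\cdot\nabla h\not\equiv0$. At order zero, the continuity equation gives $\theta_0=-v_0\cdot\nabla\log r$. The last equation of (3.1) then yields

$$p'(r)\,\partial_z\varrho_1=-\partial_z\big((\lambda+2\mu)\,v_0\cdot\nabla\log r+\mu\operatorname{div}_xv_0\big).$$

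The expression in parentheses is a quadratic polynomial in $z$. If $\partial_z\varrho_1\equiv0$, its leading coefficient vanishes:

$$\mu\Delta p(r)+(\lambda+2\mu)\nabla\log r\cdot\nabla p(r)=0.$$

By the maximum principle $r$ is constant, and (1.3) gives $s\cdot\nabla h\equiv0$. This completes the proof of Theorem 2.2. ∎

## Appendix A. Auxiliary results

We use the following known facts.

**Bogovskii's operator** [12, Section III.3]. Let $D$ be bounded and star-shaped with respect to a ball. There is a linear right inverse of the divergence that maps $C_c^\infty(D)$ functions of mean zero to $C_c^\infty(D)$ fields. It is bounded from $L^t$ to $W_0^{1,t}$ for $1<t<\infty$, with a norm depending only on $t$ and the two sizes. Nečas' inequality $\|\pi\|_{L^2}\lesssim\|\nabla\pi\|_{H^{-1}}+\|\pi\|_{H^{-1}}$ follows on each column $C_j$, and then on $\Omega$ by summation.

**Adams' trace inequality** [1, Theorem 7.2.2]. Let $\nu$ be an absolutely continuous measure on $B_2\subset\mathbb R^3$. Suppose that $\nu(B(X,\varsigma))\le A\varsigma^t$ for all balls, with $1<t\le3$. Then $\|w\|_{L^{2t}(\nu)}\le CA^{1/(2t)}\|w\|_{H^1(B_2)}$. By Hölder's inequality, also $\int|w|^2d\nu\le CA\|w\|^2_{H^1(B_2)}$.

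**Iteration lemma** [13, Chapter V, Lemma 3.1]. Let $N\ge0$ be bounded on $[t_0,t_1]$, with $N(t)\le\frac12N(t')+A(t'-t)^{-k}$ for all $t<t'$. Then $N(t_0)\le C_kA(t_1-t_0)^{-k}$.

**Transport equation** [3]. Let $m\ge3$, and let $\Lambda\in H^{m+1}(\Omega)$ be tangent to $\partial\Omega$. For large $\kappa$, the equation $\kappa q+\Lambda\cdot\nabla q=g$ is uniquely solvable in $H^m$, with $\|q\|_{H^m}\le C\kappa^{-1}\|g\|_{H^m}$. By Friedrichs' commutator lemma, $\int q\,\Lambda\cdot\nabla q=-\frac12\int q^2\operatorname{div}\Lambda$ whenever $q$ and $\Lambda\cdot\nabla q$ are in $L^2$.

**Lemma A.1.** *Let $a\in C^1(\mathbb T^2)$ and $\mathsf c\in C(\mathbb T^2)$ be positive, let $\mathbf b$ be bounded, and let $2\le t<\infty$. For every $g\in L^t$, the problem*

$$\operatorname{div}(a\nabla\psi)+\mathbf b\cdot\nabla\psi+\tau\mathsf c=g,\qquad\int\psi=0$$

*has a unique solution $(\psi,\tau)\in W^{2,t}\times\mathbb R$, with norm at most $C\|g\|_{L^t}$.*

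*For $F\in L^2$ of mean zero and $m_0\in\mathbb R$, the problem*

$$\operatorname{div}(a\nabla\phi-\mathbf b\phi)=F,\qquad\int\mathsf c\phi=m_0$$

*has a unique solution $\phi\in H^1$. It is smooth if the data are smooth.*

*Proof.* The first problem is Fredholm of index zero. If $g=0$, then $\tau\mathsf c$ has a sign, so the strong maximum principle makes $\psi$ constant. Hence $\psi=0$ and $\tau=0$.

The second problem also has index zero. If $F=0$ and $m_0=0$, testing with $\psi$ gives $\int g\phi=\tau\int\mathsf c\phi=0$ for every $g$. Thus $\phi=0$. Smoothness follows from elliptic regularity. ∎

## Appendix B. Existence, positivity and uniqueness for the limit problem

The Kirchhoff transform $f(\varrho)=\int_0^\varrho tp'(t)\,dt$ maps $[0,\bar\varrho)$ homeomorphically onto $[0,\infty)$. Let $\Gamma$ be its inverse, extended by zero to negative arguments. Since $f(\varrho)\ge\varrho_*(p(\varrho)-p(\varrho_*))$ for every $\varrho_*\le\varrho$, (2.1) gives $\Gamma(W)=o(W)$ at infinity. With $W=f(r)$ and $a_0=h^3/(6\mu)$, problem (1.3) reads

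$$\operatorname{div}(a_0\nabla W)=s\cdot\nabla\big(h\Gamma(W)\big),\qquad\int h\Gamma(W)=M.\tag{B.1}$$

For a weak solution of (1.3), $r$ belongs to every $L^t$ with $t<\infty$, and $W\in W^{1,3/2}$. Elliptic regularity gives $W\in W^{1,t}$ for all $t<\infty$. So $r$ is continuous and $r<\bar\varrho$.

**Existence.** Given $\tilde W\in C(\mathbb T^2)$, solve $\operatorname{div}(a_0\nabla W)=s\cdot\nabla(h\Gamma(\tilde W))$. The condition $\int h\Gamma(W)=M$ fixes the additive constant uniquely and continuously. It also forces $W$ to take the value $f(M/|Q|)$ somewhere. Hence

$$\|W\|_{C^{1/2}}\lesssim1+\Gamma(\|\tilde W\|_\infty).$$

Since $\Gamma$ is sublinear, Schauder's theorem gives a solution of (B.1). Testing with its negative part shows that $W\ge0$. By the positivity proved next, $r=\Gamma(W)$ is a weak solution of (1.3).

**Positivity.** If $s=0$, then $W$ is a positive constant. Let $s\ne0$, and suppose that $Z=\{W=0\}$ is not empty. At any $x_0\in Z$, Harnack's inequality [14, Theorems 8.17 and 8.18] gives

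$$\sup_{B(x_0,\ell)}W\lesssim\ell\sup_{B(x_0,4\ell)}\Gamma(W)=o(\ell).\tag{B.2}$$

Suppose that an open disc in $\{W>0\}$ has $x_0\in Z$ on its boundary, with inward normal $\mathbf n$. We claim that $s\cdot\mathbf n\ge0$.

Assume the contrary, and put

$$\phi=\tau\big(\mathbf n\cdot(x-x_0)-K_0|x-x_0|^2\big).$$

For $K_0$ large, $\{\phi\ge0\}\setminus\{x_0\}$ lies in the disc. For $\tau>0$ small, there is a closed ball $\mathsf N$ centred at $x_0$ on which $\nabla\phi\ne0$ and

$$a_0|\nabla\phi|^2+hs\cdot\nabla\phi\le0.$$

For $k,K>0$, let $Y$ solve $Y'(\xi)=k(1+K\xi)-\Gamma(Y(\xi))$ with $Y(0)=0$. Then $Y'>0$: at a first zero of $Y'$ we would have $Y''=kK>0$, which is impossible. Hence $Y'$ and $\Gamma(Y)$ are at most $2k$ on $[0,1/K]$. At points of $\mathsf N$ where $0<\phi-t\le1/K$, the function $W_t=Y(\phi-t)$ satisfies

$$\begin{aligned}\operatorname{div}(a_0\nabla W_t)-s\cdot\nabla(h\Gamma(W_t))={}&kKa_0|\nabla\phi|^2-(\Gamma\circ Y)'\big(a_0|\nabla\phi|^2+hs\cdot\nabla\phi\big)\\&+Y'\operatorname{div}(a_0\nabla\phi)-\Gamma(Y)\,s\cdot\nabla h\ \ge\ k(cK-C).\end{aligned}$$

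Fix $K$ so that the right side is positive, and shrink $\mathsf N$ so that $\phi\le1/K$ on it. Then choose $k$ so small that $2k/K<W$ on $\partial\mathsf N\cap\{\phi\ge0\}$.

Decrease $t$ from $\max_{\mathsf N}\phi$ to $0$, comparing $W$ and $W_t$ on $\mathsf N\cap\{\phi\ge t\}$. For $t>0$, a first contact cannot occur on $\partial\mathsf N$, nor where $\phi=t$. Near an interior contact point, $\Gamma$ is Lipschitz on the relevant range. There $W-W_t\ge0$ is a strict supersolution of a linear equation with bounded coefficients, so the strong maximum principle excludes the contact. Therefore $W\ge Y(\phi)$ on $\mathsf N\cap\{\phi\ge0\}$. Since $Y'(0)=k>0$, this contradicts (B.2) and proves the claim.

As in Bony's propagation argument [4], the claim implies that $t\mapsto\operatorname{dist}(x-ts,Z)$ is nonincreasing. Indeed, wherever this distance is positive, its upper right derivative is at most $-s\cdot\mathbf n\le0$. Thus $Z$ contains a half-line parallel to $s$. If its direction is irrational, then $Z=\mathbb T^2$, contradicting $M>0$.

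Otherwise $Z$ contains a closed line. Use orthogonal coordinates $(\xi_1,\xi_2)$ with the first axis parallel to $s$, and let $F(\xi_2)=\int a_0W\,d\xi_1$, integrated over one period. Integrating (B.1) in $\xi_1$ gives

$$F'=c_0+\int W\,\partial_2a_0\,d\xi_1=c_0+O(F)$$

for a constant $c_0$. The $C^1$ function $F\ge0$ has a zero, at which $F'=0$. Hence $c_0=0$, and Gronwall's lemma gives $F\equiv0$. This again contradicts $M>0$, so $r>0$. For smooth data, elliptic regularity now gives $r\in C^\infty$.

**Uniqueness.** Let $W_1,W_2$ be two solutions. Both are positive, so $\Gamma(W_1)-\Gamma(W_2)=g_0(W_1-W_2)$ with $g_0$ continuous and positive. The difference $W_1-W_2$ solves the homogeneous second problem of Lemma A.1, with $a=a_0$, $\mathbf b=hg_0s$ and $\mathsf c=hg_0$. Hence $W_1=W_2$. ∎
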